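\documentclass[12pt,oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\allowdisplaybreaks

\begin{document}

\title{Posterior Moments of Self-Similar Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At certain densities with a periodic binary expansion, the known or
conjectured maximizers of the first-level Fourier weight are self-similar
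Boolean functions. We study the posterior moments of such functions at low
correlation, and prove two conjectures of Ky and Dang. The first describes
how the loss caused by an arbitrary small perturbation depends on the moment
used to measure it. The second predicts an infinite sequence of changes of
the maximizer, within a recursive family, as the order of the moment grows.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a sequence of independent uniform signs, and let $Y$ be a noisy
copy of $X$ with coordinatewise correlation $\rho$. The predictability of a
label $f(X)\in\{0,1\}$ from $Y$ is described by the \emph{posterior}
\[
Z_f:=\E\left(f(X)\mid Y\right).
\]
A basic problem is to maximize $\E\psi(Z_f)$, for a convex test $\psi$, among
all $f$ with a given mean. The test $z^2$ gives noise stability, and $z^q$
gives the probability that $q$ independent observers all output $1$, which
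arises in the work of Mossel and O'Donnell \cite{MO}. The entropy test leads
to the Courtade--Kumar conjecture \cite{CK}, for which proofs were recently
given in \cite{CGJ,KT}.

For balanced functions the natural candidate is a dictator. When the mean is
not a dyadic rational, a Boolean function must depend on infinitely many
coordinates, and the candidates are recursive. Ky and Dang \cite{KD} showed
that at the densities $1/3$, $1/5$, $1/9$ and $1/17$ a self-similar decision
list maximizes the first-level Fourier weight, and also maximizes any fixed
posterior moment when $\rho$ is small. They further showed that the normalized
loss of any other function is the same for all moments, up to a relative error
$O(\rho^2)$. The coefficient of $\rho^2$ is delicate: along explicit
perturbations of the optimum, they found that it changes sign as $\rho$ varies.

A second difficulty appears at density $3/31$, where a continuum of recursive
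functions share the same first-level weight. The leading term in $\rho$ then
does not distinguish between them, and the best one depends on the order of
the moment.

We prove the two conjectures that were formulated in \cite{KD} for these
situations:
\begin{itemize}
\item Relative deficits \cite[Conjecture 8]{KD}: Along every sequence of
functions approaching the optimum, the limiting coefficient of $\rho^2$ stays
on one side of an explicit constant, and its distance from that constant does
not increase with the rescaled correlation. We obtain this from an asymptotic
formula that holds for all such sequences (Theorem \ref{thm:deficit}).
\item Successive maximizers \cite[Conjecture 12]{KD}: The family at density
$3/31$ is indexed by infinite words in two letters $\sL,\sH$. For every
sufficiently small fixed $\rho$, the maximizers of $\E Z_f^q$ over this family
are $\sL^\infty,\sH\sL^\infty,\sH^2\sL^\infty,\ldots$, in this order, as $q$
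grows from $2$. The ratio of consecutive transition orders tends to
$2^{10}(1+\rho)^{-7}(1-\rho)^{-3}$ (Theorem \ref{thm:words}).
\end{itemize}
The first result concerns all functions of the given mean. The second, like
the conjecture, is a comparison within the family only.

Section \ref{sec:prelim} collects notation and two standard estimates.
Relative deficits are treated in Section \ref{sec:deficit}, and successive
maximizers in Section \ref{sec:words}. These two sections are independent of
each other. Section \ref{sec:open} records some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

We work on a countable product of copies of $\{-1,1\}$, with the uniform
measure. The point whose coordinates all equal $+1$ is $\one$, and the
indicator of a set $A$ is $\I_A$. We write $\Dist$ for distance in $L^1$, and
$\log$ for the natural logarithm. Throughout, $\rho>0$ is sufficiently small.
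The letters $c,C$ denote positive constants that may change from line to line.
These constants, those implicit in $O(\cdot)$, and the upper bound on $\rho$
depend only on $k$ and $\psi$ in Section \ref{sec:deficit}, and are absolute
in Section \ref{sec:words}.

\subsection{Fourier Analysis at Low Correlation}

We refer to \cite{OD} for background. Let $\hat f_S$ be the Fourier
coefficients of $f$, let $f^{=l}$ and $f^{\ge l}$ be its parts of degree $l$
and of degree at least $l$, and let $W^l[f]:=\|f^{=l}\|_2^2$. The noise
operator is $T_\rho f:=\sum_l\rho^lf^{=l}$, so that $Z_f=T_\rho f(Y)$.

If $|f|\le3$ and $\E|f|\le\eta$, then two applications of hypercontractivity
\cite[Chapter 9]{OD} give, for $l=1,2$,
\begin{equation}
\|T_\rho f^{\ge l}\|_4\le\|T_{\sqrt3\rho}f^{\ge l}\|_2
\le(\sqrt{21}\rho)^l\|f\|_{8/7}\le C\rho^l\eta^{7/8}.\label{eq:hyper}
\end{equation}

The indicator of a subcube of codimension $d$ satisfies
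$\sum_S2^{-|S|}|\hat f_S|=(3/4)^d$. Hence, if $f$ is a signed sum of
indicators of subcubes whose codimensions satisfy $\sum_i(3/4)^{d_i}\le6$,
then
\begin{equation}
\sum_{|S|=l}|\hat f_S|\le6\cdot2^l\qquad\text{for all }l.\label{eq:wiener}
\end{equation}
For such $f$, the series defining $T_\rho f$ converges geometrically in the
norm $\sum_S|\hat f_S|$. This norm is submultiplicative and dominates the
supremum norm. In particular, $|T_\rho f-\E f|\le C\rho$ at every point.

\section{Relative Deficits Near the Optimum}\label{sec:deficit}

Fix $1\le k\le4$, and put $N:=2^k$ and $p:=1/(N+1)$. Divide the coordinates
into consecutive blocks of length $k$. Let $Q_i$ be the subcube on which the
first $i$ blocks are all positive, and let $S_i:=Q_i\setminus Q_{i+1}$ for
$i\ge0$. The function
\[
L:=\sum_{i\ge1}(-1)^{i-1}\I_{Q_i}
\]
equals $1$ on $S_i$ for odd $i$ and $0$ on $S_i$ for even $i$. It has mean $p$
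and satisfies (\ref{eq:wiener}). Its first-level coefficient at a coordinate
$a$ of the $i$th block is $c_a=p(-N)^{1-i}$, and so
\[
\sum_ac_a=kNp^2,\qquad W^1[L]=\frac{kp^2}{1-N^{-2}}.
\]
Let $\mathcal L$ consist of the copies of $L$ obtained by choosing distinct
coordinates and changing signs, where unused coordinates are allowed.

Let $P_q(z)$ be $-z^q$ for $0<q<1$, $z\log z$ for $q=1$, and $z^q$ for $q>1$.
Fix $q$, and let $\psi(z)$ be $P_q(z)$, $P_q(1-z)$, or their average. We use
the following result.

\begin{thm}[{\cite[Theorem 1]{KD}}]\label{thm:KD}
If $0\le f\le1$ and $\E f=p$, then $W^1[f]\le W^1[L]$, with equality only on
$\mathcal L$, and
\[
\Dist(f,\mathcal L)^2\le C\left(W^1[L]-W^1[f]\right).
\]
For all sufficiently small $\rho$, the function $L$ maximizes $\E\psi(Z_f)$
among such $f$.
\end{thm}

Following \cite{KD}, define the \emph{normalized deficit} and the
\emph{reference constant} by
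\[
\Delta_\psi(f):=\frac{\E\psi(Z_L)-\E\psi(Z_f)}{\psi''(p)},\qquad
D:=2kNp^2\frac{\psi'''(p)}{\psi''(p)}
+\frac{W^1[L]}{2}\cdot\frac{\psi^{(4)}(p)}{\psi''(p)}.
\]
We write $\Delta_2$ for the deficit of the test $z^2$.

\begin{thm}\label{thm:deficit}
Let $f_n\notin\mathcal L$ be $[0,1]$-valued functions of mean $p$ with
$\Dist(f_n,\mathcal L)\to0$. There are real numbers $A_n$, and nonzero
polynomials $E_n$ with nonnegative coefficients, such that
\[
\frac1{\rho^2}\left(\frac{\Delta_\psi(f_n)}{\Delta_2(f_n)}-1\right)
=D+\frac{A_n}{E_n(\rho^2)}+o(1)
\]
as $n\to\infty$, uniformly over $0<\rho\le n^{-1/4}$.
\end{thm}

Let $R_n(t)$ be the left-hand side at $\rho=\sqrt{t/n}$. The sign of
$A_n/E_n(t/n)$ does not depend on $t$, and its absolute value is nonincreasing
in $t$. Passing to the limit proves \cite[Conjecture 8]{KD}:

\begin{cor}\label{cor:eight}
Every pointwise subsequential limit $R$ of $R_n$ satisfies, for $0<s<t$,
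\[
(R(t)-D)(R(s)-D)\ge0,\qquad|R(t)-D|\le|R(s)-D|.
\]
\end{cor}

To prove the theorem we expand around $Z:=Z_L$, and study the linear and
quadratic terms separately.

\subsection{The Linear Term}

For a point $x$, let $x'$ be obtained by deleting its first $i$ blocks, where
$i$ will be clear from the context. The self-similarity of $L$ gives
\begin{equation}
Z(y)=B_i+(-1)^ib_i\cdot(Z(y')-p),\qquad
b_i:=\prod_{a\le ki}\frac{1+\rho y_a}{2},\label{eq:split}
\end{equation}
where $B_i$ is the conditional mean of $Z$ given the first $i$ blocks. Put
\[
\kappa:=\left(\frac{1+\rho^2}{2}\right)^k,\qquad
\Gamma(x):=T_{\rho^2}L(x)-T_{\rho^2}L(\one).
\]
We first show that $L$ is recovered by thresholding its own noisy version,
with a known margin. The argument is that a strict sign at the lowest Fourier
level persists at low correlation, as in Weinberger and Shayevitz
\cite[Proposition 5.1]{WS}.

\begin{lem}\label{lem:margin}
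There is a function $\gamma$ with $c\le\gamma\le C$, independent of $\rho$,
such that
\[
\Gamma(x)=-(-\kappa)^i\rho^2\left(\gamma(x)+O(\rho^2)\right)
\qquad\text{for }x\in S_i.
\]
In particular, $(f-L)\Gamma\le0$ whenever $0\le f\le1$.
\end{lem}

\begin{proof}
By (\ref{eq:split}) at correlation $\rho^2$, we have
$\Gamma(x)=(-\kappa)^i\Gamma(x')$, and $x'\in S_0$. Set
$\gamma(x):=\sum_ac_a(1-x'_a)$. The expansion follows from (\ref{eq:wiener}).
The first block of $x'$ has a negative coordinate, and so
\[
\gamma(x)\ge2p-2kp\left(N^{-1}+N^{-3}+\cdots\right)
=2p\left(1-\frac{kN}{N^2-1}\right)\ge\frac{2p}{3}.\qedhere
\]
\end{proof}

Let $\tilde\E$ denote expectation with respect to independent signs of mean
$2\rho/(1+\rho^2)$. On the first $i$ blocks, this law is obtained either by
tilting the uniform law by $b_i^2$, or by tilting signs of mean $\rho$ by
$b_i$. The respective normalizing constants are $(\kappa/N)^i$ and $\kappa^i$.
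By (\ref{eq:wiener}),
\[
\tilde\E(B_i-p)=2\rho^2\sum_{a\le ki}c_a+O(\rho^4),\qquad
\tilde\E(B_i-p)^2=\rho^2\sum_{a\le ki}c_a^2+O(\rho^3).
\]
Consequently, uniformly in $i$,
\begin{equation}
\frac{\tilde\E\psi''(B_i)}{\psi''(p)}=1+\rho^2D_i+O(\rho^3),\qquad
D_i=D+O(N^{-i}),\label{eq:Di}
\end{equation}
where $D_i$ does not depend on $\rho$.

\begin{lem}\label{lem:linear}
Let $G:=T_\rho[\psi'(Z)]/\psi''(p)$. There is a function $\omega$, independent
of $\rho$, with $|\omega|\le CN^{-i}$ on $S_i$, such that on every $S_i$
\[
G(x)-G(\one)=\Gamma(x)\left(1+\rho^2D+\rho^2\omega(x)+O(\rho^3)\right).
\]
\end{lem}

\begin{proof}
For $x\in S_i$ put $m_l:=T_\rho[(Z-p)^l](x')-T_\rho[(Z-p)^l](\one)$. The
points $x$ and $\one$ agree on the first $i$ blocks. Expanding $\psi'$ around
$B_i$ in (\ref{eq:split}) therefore gives
\[
G(x)-G(\one)=(-\kappa)^i\sum_{l=1}^4
\frac{\tilde\E\left[\psi^{(l+1)}(B_i)\,((-1)^ib_i)^{l-1}\right]}{l!\,\psi''(p)}
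\,m_l+O(\kappa^i\rho^5).
\]
Here $m_1=\Gamma(x')=-\rho^2(\gamma(x)+O(\rho^2))$.

The coefficient of $\rho^j$ in $(Z-p)^l$ vanishes for $j<l$, and contains only
Fourier levels of the same parity as $j$. Level zero cancels in $m_l$. Hence
this coefficient contributes to $m_l$ at order at least $j+1$ if $j$ is odd,
and at least $j+2$ if $j$ is even. By (\ref{eq:wiener}), it follows that
$m_4=O(\rho^6)$ and that $m_l=\rho^4m_l^\circ+O(\rho^6)$ for $l=2,3$, where
$m_l^\circ$ is bounded and independent of $\rho$.

For $l=2,3$, the expectation in the sum equals
$\psi^{(l+1)}(p)(-N)^{-i(l-1)}+O(\rho)$, uniformly in $i$. For $l=1$ it is
given by (\ref{eq:Di}). Dividing by $\Gamma(x)=(-\kappa)^im_1$ completes the
proof.
\end{proof}

\subsection{The Quadratic Term}

Call $e$ a \emph{piece of depth $i$ and relative mass $\eta\le3$} if it is
supported on $Q_i$ and satisfies $\E e=0$, $|e|\le3$ and $N^i\E|e|\le\eta$.
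Define its \emph{size} to be
\[
[e]:=(\kappa/N)^{i/2}\eta^{7/8}.
\]
Also, let $V:=\psi''(Z)/\psi''(p)-1-\rho^2D$.

\begin{lem}\label{lem:quad}
Let $e$ and $\bar e$ be pieces, and let $i$ be the depth of $e$. Then
\begin{align}
\|T_\rho e\|_2&\le C\rho[e],\label{eq:q1}\\
|\E(V\cdot T_\rho e\cdot T_\rho\bar e)|&\le C\rho^4[e][\bar e],\label{eq:q2}\\
|\E(V\cdot(T_\rho e)^2)|&\le C\rho^4[e]^2\left(\rho+(2/3)^i\right).\label{eq:q3}
\end{align}
\end{lem}

\begin{proof}
Let $e^\circ$ be the restriction of $e$ to $Q_i$. Then
$T_\rho e=b_i\cdot T_\rho e^\circ$ is a product of independent factors, and
$\E b_i^2=(\kappa/N)^i$. Thus (\ref{eq:q1}) follows from (\ref{eq:hyper}).

For a coordinate $a$, write $e=\E_ae+x_a\partial_ae$, where $\E_ae$ and
$\partial_ae$ do not depend on $x_a$. We claim that
\[
\Var(T_\rho\partial_ae)\le Ca\rho^2[e]^2.
\]
If $a\le ki$ then $\partial_ae=\E_ae$, and the claim follows from
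(\ref{eq:q1}). Otherwise
$T_\rho\partial_ae=b_i\cdot T_\rho\partial_ae^\circ$, and the claim follows
from (\ref{eq:hyper}), the bound $|\E\partial_ae^\circ|\le\eta$, and
$\Var(b_i)\le ki\rho^2(\kappa/N)^i$.

Since $\E_ae$ and $\E_a\bar e$ have mean zero, the claim implies
\begin{equation}
\begin{split}
|\E(Y_a\cdot T_\rho e\cdot T_\rho\bar e)|
&=\rho\left|\langle T_\rho\E_ae,T_\rho\partial_a\bar e\rangle
+\langle T_\rho\partial_ae,T_\rho\E_a\bar e\rangle\right|\\
&\le C\sqrt a\,\rho^3[e][\bar e].
\end{split}\label{eq:Ya}
\end{equation}
Now $V=\rho\frac{\psi'''(p)}{\psi''(p)}\sum_ac_aY_a+O(\rho^2)$ and
$\sum_a\sqrt a|c_a|<\infty$. This proves (\ref{eq:q2}).

Finally, (\ref{eq:split}) and (\ref{eq:wiener}) give
\[
\psi''(Z)=\psi''(B_i)+\rho\psi'''(p)\sum_{a>ki}c_aY_a
+O\left(\rho^2(2/3)^i\right).
\]
Multiply by $(T_\rho e)^2$ and take expectations. The first term gives
$\tilde\E\psi''(B_i)\cdot\|T_\rho e\|_2^2$, which is evaluated by
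(\ref{eq:Di}). The second is bounded by (\ref{eq:Ya}), and the third by
(\ref{eq:q1}). This proves (\ref{eq:q3}).
\end{proof}

\subsection{The Asymptotic Formula}

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
We cut the perturbation at a depth determined by its total mass. The shallow
part has an essentially linear cost. The deep part is a rescaled instance of
the original problem, and is controlled by Theorem \ref{thm:KD}.

Write $f=f_n$. By Theorem \ref{thm:KD} and the continuity of $W^1$, its
distance from $\mathcal L$ is positive. After renaming coordinates and
changing signs, we may assume that $h:=f-L$ satisfies
\[
\varepsilon:=\E|h|\le2\Dist(f,\mathcal L).
\]
There may now be coordinates that $L$ does not use. They are retained under
all restrictions, and do not affect the estimates above. Let
\[
K:=\min\{\log(1/\varepsilon),n^{1/8}\},
\]
and let $m$ and $m'$ be the largest integers with $N^{-m}\ge K\varepsilon$ and
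$N^{-m'}\ge\sqrt K\varepsilon$. Then $K\to\infty$ and $m'-m\to\infty$, whereas
$\rho K\to0$ and $K(2/3)^m\to0$. Put
\[
s_i:=\E\left(|h|\I_{Q_{i+1}^c}\right),\qquad
\Lambda:=\sum_{i<m}\kappa^i\,\E\left(|h|\gamma\I_{S_i}\right).
\]
Since $\gamma\ge c$ and $\kappa\le2/3$, we have
$\sum_{i<m}\kappa^is_i\le C\Lambda$.

\emph{Decomposition}: Let $\mu_i:=\E(h\I_{Q_i^c})$. The integrals of $f$ and of
$1-f$ over $Q_{m'}$ are both at least $pN^{-m'}-\varepsilon\ge\varepsilon$.
Hence there is a function $v$ of constant sign, supported on $Q_{m'}$, with
$\E v=\mu_m$ and $0\le f+v\le1$. Let $g$ equal $f+v$ on $Q_m$ and $L$
elsewhere. Then $\E g=p$ and $\E|f-g|\le2s_{m-1}$.

Set $v_i:=\mu_iN^i\I_{Q_i}$ for $i<m$ and $v_m:=v$, and define
\[
e_i:=h\I_{S_i}+v_i-v_{i+1}\quad(i<m),\qquad e_m:=g-L.
\]
Then $f-g=\sum_{i<m}e_i$. For $i<m$, the function $e_i$ is a piece of depth
$i$ and relative mass $2N^is_i\le2N^{i-m}/K$. Thus
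$[e_i]^2\le C\kappa^is_i(N^{i-m}/K)^{3/4}$. The function $e_m$ is a piece of
depth $m$ and relative mass $2/K$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Big(\sum_{i<m}[e_i]\Big)^2\le CK^{-3/4}\Lambda,\qquad
[e_m]^2\le CK^{-7/4}(\kappa/N)^m.\label{eq:sizes}
\end{equation}

\emph{The denominator}: Let $g^\circ$ be the restriction to $Q_m$ of $g$ if
$m$ is even, and of $1-g$ if $m$ is odd. It has mean $p$. Define
\[
E=E_n(\rho^2):=\Lambda+(\kappa/N)^m\cdot\frac{W^1[L]-W^1[g^\circ]}{2}.
\]
This depends on $\rho$ only through $\kappa$, and so it is a polynomial in
$\rho^2$ with nonnegative coefficients. We claim that
\begin{equation}
E\ge cK^{-2}(\kappa/N)^m\ge c\varepsilon^2.\label{eq:Elower}
\end{equation}
If $s_{m-1}\ge\varepsilon/8$, this follows from
$\Lambda\ge c\kappa^m\varepsilon$. Otherwise
$\Dist(g,\mathcal L)\ge\varepsilon/4$. Replacing the restriction of $L$ to
$Q_m$ by another copy on the remaining coordinates produces a member of
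$\mathcal L$. Therefore $\Dist(g^\circ,\mathcal L)\ge N^m\varepsilon/4\ge c/K$,
and Theorem \ref{thm:KD} proves the claim.

Expanding the square, we have
\[
\Delta_2(f)=-\langle f-g,\Gamma\rangle+\Delta_2(g)
-\langle T_\rho(f-g),T_\rho e_m\rangle-\tfrac12\|T_\rho(f-g)\|_2^2.
\]
Since $f-g=h\I_{Q_m^c}-v$, Lemma \ref{lem:margin} shows that the first term is
$\rho^2\Lambda(1+O(\rho^2+\kappa^{m'-m}))$. By self-similarity, the second is
\[
(\kappa/N)^m\Delta_2(g^\circ)
=\rho^2(\kappa/N)^m\left(\frac{W^1[L]-W^1[g^\circ]}{2}+O(\rho^2)\right).
\]
The last two are $O(\rho^2K^{-1/4}E)$, by (\ref{eq:q1}), (\ref{eq:sizes}) and
(\ref{eq:Elower}). As $\rho K\to0$, we conclude that
\begin{equation}
\Delta_2(f)=\rho^2E\cdot(1+o(1)).\label{eq:denominator}
\end{equation}

\emph{The numerator}: The test $\psi$ is bounded on $[0,1]$ and smooth near
$p$. Hence $\psi(Z+z)$ differs from its cubic Taylor polynomial in $z$ by
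$O(z^4)$ whenever $Z+z\in[0,1]$. By (\ref{eq:hyper}) and $\E(h^{=1})^3=0$, both
$\E[\psi'''(Z)(T_\rho h)^3]$ and $\E(T_\rho h)^4$ are
$O(\rho^4\varepsilon^{21/8})$. This is $o(\rho^4E)$ by (\ref{eq:Elower}).
Lemma \ref{lem:linear} and $\E h=0$ now give
\begin{multline*}
\Delta_\psi(f)-(1+\rho^2D)\Delta_2(f)\\
=-\rho^2\langle h,\Gamma\omega\rangle+O(\rho^3)\,\E|h\Gamma|
-\tfrac12\E\left(V\cdot(T_\rho h)^2\right)+o(\rho^4E).
\end{multline*}
Here $\E|h\Gamma|\le C\rho^2(\Lambda+\kappa^m\varepsilon)\le C\rho^2KE$.
Applying Lemma \ref{lem:quad} to $h=\sum_{i\le m}e_i$ gives
\[
\left|\E\left(V\cdot(T_\rho h)^2\right)\right|
\le C\rho^4E\left(K^{-1/4}+K^{1/4}(\rho+(2/3)^m)\right)=o(\rho^4E).
\]
Define
\[
A_n:=\sum_{i\ge0}N^{-i}\,\E\left(|h|\gamma\omega\I_{S_i}\right),
\]
which does not depend on $\rho$. We have
$|A_n|\le C(\Lambda+N^{-2m}\varepsilon)\le CE$. Moreover,
$|\kappa^i-N^{-i}|\le ki\rho^2\kappa^i$, and $i|\omega|\le C$ on $S_i$. Hence
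Lemma \ref{lem:margin} gives
$-\langle h,\Gamma\omega\rangle=\rho^2A_n+O(\rho^4KE)$. Altogether,
\[
\Delta_\psi(f)-(1+\rho^2D)\Delta_2(f)=\rho^4\left(A_n+o(E)\right).
\]
The theorem follows on dividing by (\ref{eq:denominator}).
\end{proof}

\section{Successive Maximizers at Density $3/31$}\label{sec:words}

In this section $p:=3/31$ and $\sigma:=6/31$. A string of signs is read as a
binary label, with $+1$ standing for the digit $0$ and the most significant
digit first. A word $w\in\{\sL,\sH\}^{\mathbb N}$ defines a Boolean function
$f_w$ as follows \cite[Section 2.4]{KD}. Each stage uses ten new coordinates,
and stage $j$ applies the rule $w_j$ to the first six of them:
\begin{itemize}
\item Rule $\sL$ accepts the labels $0,1,2,3,4,5$ and continues at $6$.
\item Rule $\sH$ accepts the labels $0,1,2,4,8,16$ and continues at $32$.
\end{itemize}
On continuing, the other four coordinates are read. The labels $0,1,2$ are
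accepted, and the label $3$ leads to the next stage. All other labels are
rejected.

Every $f_w$ has mean $p$, and the conditional mean on continuing is $\sigma$.
Acceptance at stage $j$ is a union of $99$ subcubes of codimension $10j$, and
so (\ref{eq:wiener}) holds. Write $Z_w:=Z_{f_w}$ and $M_q(w):=\E Z_w^q$. The
following theorem proves \cite[Conjecture 12]{KD}.

\begin{thm}\label{thm:words}
There is $\rho_0>0$ such that for every $0<\rho<\rho_0$ there are orders
$2<q_0<q_1<\cdots$ with the following properties.
\begin{enumerate}
\item The unique maximizer of $M_q$ is $\sL^\infty$ for $2\le q<q_0$, and
$\sH^j\sL^\infty$ for $q_{j-1}<q<q_j$.
\item At $q=q_j$ the maximizers are exactly $\sH^j\sL^\infty$ and
$\sH^{j+1}\sL^\infty$.
\item With $\theta:=2^{-10}(1+\rho)^7(1-\rho)^3$, the sequence $q_j\theta^j$
has a finite positive limit. In particular, $q_{j+1}/q_j\to1/\theta$.
\end{enumerate}
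\end{thm}

We compare words that differ in one letter. The main issue is that $\rho$ is
fixed, so the estimates must be uniform both in $q$ and in the position of
that letter.

\subsection{Changing the First Letter}

For a word $w$, and for $q\ge2$ and $0<t\le12$, let
\[
\delta(q,t):=\E\left(1+t(Z_{\sH w}-p)\right)^q-\E\left(1+t(Z_{\sL w}-p)\right)^q,
\qquad r(q,t):=\frac{\delta(q,t)}{q(q-1)t^2\rho^4}.
\]
With $\xi:=t/64$, define
\begin{equation}
P(q,t):=\frac{16}{961\cdot64^2}
\left(-527+1231(q-2)\xi+8773(q-2)(q-3)\xi^2\right).\label{eq:P}
\end{equation}

\begin{lem}\label{lem:first}
Let $x:=qt$. Uniformly in $w$, $q$ and $t$,
\begin{equation}
|r-P|+q\,|\partial_q(r-P)|\le C\rho(1+x)^3e^{C\rho x}.\label{eq:rP}
\end{equation}
Furthermore, $r\le-c$ if $x\le10$, $|\delta|\le C\rho^4$ if $x\le60$, and
$\delta\ge c\rho^4$ if $x\ge60$.
\end{lem}

\begin{proof}
We list the Fourier coefficients of degrees one and two on the first six
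coordinates, multiplied by $64$. For the rule $\sL$, the first level is
\[
(6+\sigma,\ 6+\sigma,\ 6+\sigma,\ 2-\sigma,\ 2-\sigma,\ \sigma).
\]
A pair $i<j$ with $i\le3$ has the same coefficient as the singleton $j$. The
pairs $\{4,5\}$, $\{4,6\}$, $\{5,6\}$ have coefficients $\sigma-2$, $-\sigma$,
$-\sigma$. For the rule $\sH$, the first level is
\[
(6-\sigma,\ 4+\sigma,\ 4+\sigma,\ 4+\sigma,\ 4+\sigma,\ 4+\sigma).
\]
Pairs containing $1$ have coefficient $4-\sigma$, and the other pairs have
coefficient $2+\sigma$.

A coefficient that involves later coordinates is the same for both rules,
apart from the value of a character at the continuation label. For both rules,
the inner product of the displayed vector with the sign vector of that label
is $14+6\sigma$. Hence the later coordinates cancel from each of the following
differences, which are taken as $\sH$ minus $\sL$:
\[
\begin{array}{c|c|c|c}
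W^1&W^2&\sum_{i<j}\hat f_i\hat f_j\hat f_{\{i,j\}}&\sum_i\hat f_i^4\\[2pt]
\hline
0&-\dfrac{16+8\sigma}{64^2}&\dfrac{16+24\sigma-4\sigma^2}{64^3}
&-\dfrac{1344+2112\sigma}{64^4}\rule{0pt}{22pt}
\end{array}
\]
By (\ref{eq:wiener}), each of the two functions satisfies
\begin{align*}
\E(Z_f-p)^2&=\rho^2W^1[f]+\rho^4W^2[f]+O(\rho^5),\\
\E(Z_f-p)^3&=6\rho^4\sum_{i<j}\hat f_i\hat f_j\hat f_{\{i,j\}}+O(\rho^5),\\
\E(Z_f-p)^4&=\rho^4\Big(3W^1[f]^2-2\sum_i\hat f_i^4\Big)+O(\rho^5).
\end{align*}
Substituting these in the quartic Taylor polynomial of $(1+tz)^q$, and using
$\sigma=6/31$, gives $P$ with an error $O(\rho(1+x)^2)$. After division by
$q(q-1)t^2$, the Taylor remainder is
\[
\frac{(q-2)(q-3)(q-4)t^3z^5}{24}\int_0^1(1-s)^4(1+stz)^{q-5}\,ds.
\]
For $|z|\le C\rho$ this is $O(\rho^5x^3e^{C\rho x})$. Both error bounds remain
valid after applying $q\partial_q$, which proves (\ref{eq:rP}).

If $x\le10$, the bracket in (\ref{eq:P}) is at most $-120$. If $x\ge60$, then
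$(q-3)t\ge2x/5$ and so $P\ge cx^2$. The remaining claims therefore follow from
(\ref{eq:rP}) as long as $\mu:=\rho x$ is at most a small absolute constant
$\mu_0$.

Suppose that $\mu\ge\mu_0$. Uniformly on the cube,
$q\log(1+t(Z_f-p))=\mu f^{=1}+O(\mu\rho)$, and thus
\[
\log\E\left(1+t(Z_f-p)\right)^q=\sum_i\log\cosh(\mu\hat f_i)+O(\mu\rho).
\]
Let $J(\mu)$ be the difference of these sums for $\sH$ and $\sL$. The two
displayed vectors are nonincreasing and have the same Euclidean norm. The one
for $\sL$ is larger in the first three entries and smaller in the last three.
Its squares therefore majorize those for $\sH$. Since
$z\mapsto\log\cosh\sqrt z$ is strictly concave, $J(\mu)>0$ for all $\mu>0$.

Also, $J(\mu)/\mu\to(4+2\sigma)/64$ as $\mu\to\infty$. Hence $J(\mu)\ge c\mu$
for $\mu\ge\mu_0$, which dominates the error $O(\mu\rho)$. Both expectations
defining $\delta$ are at least $1$ by Jensen's inequality, and so
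$\delta\ge c$.
\end{proof}

\subsection{Changing an Arbitrary Letter}

Suppose that the ten inputs of a stage with rule $\mathsf R$ are independent,
with vector of means $v$. Let $\alpha_{\mathsf R}(v)$ and
$\beta_{\mathsf R}(v)$ be the probabilities of accepting and of reaching the
next stage, and put
\[
F_{\mathsf R}(v,z):=\alpha_{\mathsf R}(v)+\beta_{\mathsf R}(v)z.
\]
Then $F_{\mathsf R}(0,p)=p$, and $\beta_{\mathsf R}(v)$ is a product of ten
factors $(1\pm v_a)/2$. In particular, $\beta_{\sH}(\rho\one)=\theta$, and
$\beta_{\mathsf R}(v)\le1/500$ when $\|v\|_\infty\le\rho$.

Fix a prefix $u$ of length $j\ge0$. For $y=(y^1,\ldots,y^j)\in\{-1,1\}^{10j}$,
let
\[
B(y):=F_{u_1}\left(\rho y^1,F_{u_2}(\rho y^2,\ldots,F_{u_j}(\rho y^j,p)\ldots)\right),
\qquad b(y):=\prod_{i\le j}\beta_{u_i}(\rho y^i),
\]
and let $t(y):=b(y)/B(y)$. All the nested values are $p+O(\rho)$, so
$0<t(y)\le12$. Given $y$, we have $Z_{uw}=B(y)+b(y)(Z_w-p)$. Therefore
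\begin{equation}
M_q(u\sH w)-M_q(u\sL w)=2^{-10j}\sum_yB(y)^q\,\delta(q,t(y)).\label{eq:sum}
\end{equation}
We compare every term with the one at $\one$. Put
\[
t_u:=t(\one),\qquad\lambda:=qt_u,\qquad\tau(y):=\frac{t(y)}{t_u},\qquad
U(y):=q\log\frac{B(\one)}{B(y)}.
\]
Let $s(y)$ be the number of stages from the first one with $y^i\ne\one$ up to
stage $j$, inclusive, with $s(\one)=0$. At most $1024^s$ inputs satisfy
$s(y)\le s$.

\begin{lem}\label{lem:freeze}
If $s(y)=s\ge1$, then
\[
U(y)\ge c\rho\lambda\,500^s,\qquad|\log\tau(y)|\le C\rho s.
\]
\end{lem}

\begin{proof}
All partial derivatives of $F_{\mathsf R}$ at $(0,p)$ are positive. The first
six were listed in the proof of Lemma \ref{lem:first}. The next four are
$(3+p,3+p,1-p,1-p)/1024$, and the derivative in $z$ is $1/1024$. They are thus
bounded below on a fixed neighborhood of $(0,p)$.

Raise the negative coordinates of $y$ one at a time. No step decreases $B$,
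and a step in stage $j-s+1$ increases it by at least
\[
c\rho\prod_{i\le j-s}\beta_{u_i}(\rho\one)\ge c\rho\,500^s\,b(\one).
\]
Since $U(y)\ge q(B(\one)-B(y))/B(\one)$, the first bound follows. For the
second, $b(y)$ and $b(\one)$ differ in at most $10s$ factors, each by a ratio
$1+O(\rho)$, and $B(y)/B(\one)=1+O(\rho)$.
\end{proof}

\begin{prop}\label{prop:crossing}
For every prefix $u$ and word $w$ there is $q(u,w)>2$ such that, for all
$q\ge2$, the difference (\ref{eq:sum}) has the sign of $q-q(u,w)$. Moreover,
\[
5<q(u,w)\,t_u<100.
\]
\end{prop}

\begin{proof}
We distinguish three ranges of $\lambda$. Note that $\tau(y)\le2^{s(y)}$ by
Lemma \ref{lem:freeze}. For $\lambda\le100$, (\ref{eq:rP}) then gives the crude
bound
\begin{equation}
\tau(y)^2\left(|r(q,t(y))|+q\,|\partial_qr(q,t(y))|\right)
\le\exp\left(C2^{s(y)}\right).\label{eq:crude}
\end{equation}

\emph{Large $\lambda$}: Let $\lambda\ge100$. The sum (\ref{eq:sum}) is a
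positive multiple of $\sum_ye^{-U}\delta$. By Lemma \ref{lem:first}, the term
at $\one$ is at least $c\rho^4$. A negative term requires $\tau<3/5$, and hence
$s(y)\ge c/\rho$. The negative terms thus have total absolute value at most
\[
C\rho^4\sum_{s\ge c/\rho}1024^s\exp(-c\rho\,500^s),
\]
which is $o(\rho^4)$ as $\rho\to0$. So (\ref{eq:sum}) is positive.

\emph{Small $\lambda$}: Let $\lambda\le5$. The sum (\ref{eq:sum}) is also a
positive multiple of $\sum_ye^{-U}\tau^2r$, whose term at $\one$ is at most
$-c$. A positive term requires $\lambda\tau>10$. This implies both
$s(y)\ge c/\rho$ and $\lambda\ge2^{-s(y)}$. The positive terms thus add up to
at most
\[
\sum_{s\ge c/\rho}1024^s\exp\left(C2^s-c\rho\,250^s\right)=o(1).
\]
So (\ref{eq:sum}) is negative.

\emph{Intermediate $\lambda$}: Let $5\le\lambda\le100$. Let $\nu$ be the
probability measure proportional to $e^{-U}$. Then $\nu(y)\le e^{-U(y)}$,
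because $U(\one)=0$. The function
\[
\Psi(q):=\E_\nu\left[\tau(y)^2\,r(q,t(y))\right]
\]
has the sign of (\ref{eq:sum}). We claim that
\begin{equation}
|\Psi(q)-P(q,t_u)|+q\,|\partial_q(\Psi(q)-P(q,t_u))|
\le C\rho\log^2(1/\rho).\label{eq:C1}
\end{equation}
Put $g(y):=\tau(y)^2r(q,t(y))-P(q,t_u)$. Then $\Psi-P=\E_\nu g$, and
\[
q\partial_q\E_\nu g=\E_\nu(q\partial_qg)-\Cov_\nu(U,g).
\]
Let $s_0:=\lceil\log(1/\rho)\rceil$. If $s(y)\le s_0$, then
$\tau=1+O(\rho s_0)$, and (\ref{eq:rP}) gives
$|g|+q|\partial_qg|\le C\rho s_0$. There are at most $1024^{s_0}$ such inputs,
so
\[
\sum_{s(y)\le s_0}\nu(y)U(y)\le\sum_{s(y)\le s_0}\nu(y)\log\frac1{\nu(y)}
\le Cs_0.
\]
If $s(y)=s>s_0$, then $U(y)\ge c\,180^s$. By (\ref{eq:crude}), these inputs
contribute $O(\rho)$ to $\E_\nu[(1+U)(1+|g|+q|\partial_qg|)]$. This proves
(\ref{eq:C1}).

The polynomial $P(\cdot,t_u)$ is convex, and $P(2,t_u)$ is a negative absolute
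constant. Hence $(q-2)\partial_qP(q,t_u)\ge P(q,t_u)+c$. Together with
(\ref{eq:C1}), this shows that
\begin{equation}
q\Psi'(q)\ge c\qquad\text{whenever }\Psi(q)\ge0.\label{eq:slope}
\end{equation}
At the left end of the present range, either $\lambda=5$ or $q=2$, and in both
cases $\Psi<0$. At the right end, $\Psi>0$. By (\ref{eq:slope}), there is
exactly one zero in between.
\end{proof}

\subsection{The Sequence of Transitions}

\begin{proof}[Proof of Theorem \ref{thm:words}]
The set of words is compact in the product topology and $M_q$ is continuous,
so a maximizer $w$ exists. Let $\lambda_j:=q\,t_{w_1\cdots w_j}$. By
Proposition \ref{prop:crossing}, $w_{j+1}=\sH$ if $\lambda_j\ge100$, and
$w_{j+1}=\sL$ if $\lambda_j\le5$. Since $\lambda_{j+1}\le\lambda_j/400$, at
most one index satisfies neither condition. Hence $w=\sH^j\sL^\infty$ for some
finite $j$.

Put $q_j:=q(\sH^j,\sL^\infty)$ and $t_j:=t_{\sH^j}$. The same bounds give
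$q_{j+1}\ge20q_j$. The difference
$M_q(\sH^{j+1}\sL^\infty)-M_q(\sH^j\sL^\infty)$ has the sign of $q-q_j$. This
proves the first two assertions.

For the third, let $\Psi_j$ be the function $\Psi$ associated with $u=\sH^j$
and $w=\sL^\infty$. We claim that $\Psi_j(\lambda/t_j)$ converges for each
fixed $\lambda\in[5,100]$. Index an input $y$ by its last $s(y)$ stages, the
earlier ones being all positive. For a fixed such string, the quantities
\[
d:=\frac{B(\one)-B(y)}{b(\one)},\qquad\bar\tau:=\frac{b(y)}{b(\one)}
\]
do not depend on $j\ge s(y)$. As $j\to\infty$ with $q=\lambda/t_j$, we have
$t_j\to0$, and so
\[
e^{-U(y)}=(1-t_jd)^{\lambda/t_j}\to e^{-\lambda d},\qquad
\tau(y)\to\bar\tau,\qquad q(q-1)t_j^2\to\lambda^2,
\]
and
\[
\delta(q,t(y))\to\E e^{\lambda\bar\tau(Z_{\sH\sL^\infty}-p)}
-\E e^{\lambda\bar\tau(Z_{\sL^\infty}-p)}.
\]
Lemma \ref{lem:freeze} and (\ref{eq:crude}) provide a summable majorant, and
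the claim follows by dominated convergence.

Suppose that $q_jt_j\in(5,100)$ does not converge, and choose $\lambda$
strictly between its lower and upper limits. Along one subsequence,
$\Psi_j(\lambda/t_j)<0$. Along another, (\ref{eq:slope}) bounds
$\Psi_j(\lambda/t_j)$ below by a positive constant. This contradicts the claim.

Finally, $t_j=\theta^j/B(\one)$, and $B(\one)$ converges to the positive fixed
point of the contraction $z\mapsto F_{\sH}(\rho\one,z)$. Thus $q_j\theta^j$ has
a finite positive limit.
\end{proof}

\begin{rem}
The proof also locates the transitions. For fixed $j$, (\ref{eq:C1}) shows that
$q_j$ tends, as $\rho\to0$, to the root $q>2$ of
\[
8773(q-2)(q-3)\xi^2+1231(q-2)\xi=527,\qquad\xi=\frac{31}{192\cdot1024^j}.
\]
The first two limits are approximately $3.585$ and $1174.3$.
\end{rem}

\section{Open Problems}\label{sec:open}

Theorem \ref{thm:deficit} assumes that the functions approach the optimum and
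that the correlation vanishes. It gives a necessary form for the limits, and
we have not determined which of them are attained.

\begin{problem}
Characterize the functions $R$ that occur in Corollary \ref{cor:eight}.
\end{problem}

Theorem \ref{thm:words} says nothing about functions outside the recursive
family. Optimality of its members for the first-level weight is a special case
of \cite[Conjecture 10]{KD}, which we do not prove.

\begin{problem}
For fixed $q\ge2$ and sufficiently small $\rho$, does some $\sH^j\sL^\infty$
maximize $\E Z_f^q$ among all functions of mean $3/31$?
\end{problem}

Our estimates were not optimized for the range of correlations.

\begin{problem}
Find the largest $\rho_0$ for which Theorem \ref{thm:words} holds.
\end{problem}

\end{document}
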